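\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\renewcommand{\k}{{\mathbf k}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Fact}[Proposition]{Fact}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Definition}[Proposition]{Definition}

\title[Finite good resolutions]{Finite resolutions with good Grosshans filtration:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
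Van der Kallen proved, for $\GL_N$ and $\SL_N$ over a noetherian ring, that a noetherian
equivariant module over a finitely generated algebra with good Grosshans filtration has a finite
resolution by noetherian equivariant modules with good Grosshans filtration.
We give a short proof that uses neither Cox rings of Grassmannians nor a resolution of the diagonal.
It works for every split reductive group.
\end{abstract}

\maketitle

\section{Introduction}
Let $\k$ be a commutative noetherian ring and $G$ a split reductive group scheme over $\k$,
for instance $\GL_N$ or $\SL_N$. Throughout, $A$ is a finitely generated commutative $\k$-algebra
with a rational action of $G$ by algebra automorphisms. An \emph{$AG$-module} is an $A$-module $M$
with a rational $G$-action for which the multiplication $A\otimes_\k M\to M$ is equivariant.
It is \emph{noetherian} if it is finitely generated over $A$.

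Invariant theory controls $H^0(G,M)$ for noetherian $M$. To control the higher cohomology
one would like to resolve $M$ by acyclic modules that are still noetherian.
Suitable acyclic modules are those with \emph{good Grosshans filtration}
(Definition~\ref{def:good}). They need not be flat over $\k$, and over a field they are just
the modules with good filtration. We prove the following.

\begin{Theorem}\label{main}
Suppose $A$ has good Grosshans filtration. Then every noetherian $AG$-module $M$ fits in an exact
sequence of noetherian $AG$-modules
$$0\to M\to N_0\to N_1\to\cdots\to N_d\to0$$
in which each $N_i$ has good Grosshans filtration.
\end{Theorem}

\begin{Corollary}
In this situation $\bigoplus_iH^i(G,M)$ is a noetherian $A^G$-module.
\end{Corollary}
\begin{proof}
It is the cohomology of the complex $N_0^G\to\cdots\to N_d^G$, whose terms are noetherian by
Fact~\ref{invariants}.
\end{proof}

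For $\GL_N$ and $\SL_N$ the theorem is due to van der Kallen \cite[Theorem 1.1]{family},
who extended his work with Srinivas \cite{SvdK} over a field. Results of this type are a key step
towards finite generation of cohomology rings; see \cite{TvdK} and the recent notes \cite{GP}.
In both \cite{SvdK} and \cite{family} one resolves the diagonal of a Grassmannian, treats
multigraded modules over Cox rings of products of Grassmannians by two successive inductions, and
then covers the Grosshans graded algebra $\gr A$ by a ring of invariants of such a Cox ring.
None of these steps occurs below.

\begin{Remark}
For the other Dynkin types it was left open in \cite[Remark 1.3]{family} whether the $N_i$ can be
taken noetherian; compare also \cite[Remark 3.2]{fgfdim}. Theorem~\ref{main} shows that they can.
We know of no earlier proof of this.
\end{Remark}

As in \cite{family}, the theorem is deduced from a statement about tensor products with large
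costandard modules $\nabla(\lambda)$. Fix any weight $\rho$ with $\langle\rho,\alpha^\vee\rangle>0$ for
all positive roots $\alpha$, and put $\St_r=\nabla(r\rho)$. Let $G'$ be the derived group of $G$ and
let $C$ be the direct sum of all costandard modules of $G'$.

\begin{Proposition}\label{technical}
Suppose $A$ has good Grosshans filtration and $M$ is a noetherian $AG$-module. Then
\begin{enumerate}
\item $M\otimes\St_r$ has good Grosshans filtration for all $r\gg0$,
\item $H^i(G',M\otimes C)=0$ for all $i\gg0$.
\end{enumerate}
\end{Proposition}

The proof rests on three observations.
First, if $M$ is a \emph{submodule} of a noetherian module with good Grosshans filtration, then
invariant theory alone shows that the obstructions to (1), for all $r$ together, form a finitely
generated graded module. Invariants of high degree kill its generators, so it vanishes in high degree
(section~\ref{sec:sub}).
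Second, $\gr M$ is always such a submodule, as it lies in its Grosshans hull. This gives (1).
Third, (2) follows from (1) by means of one Koszul complex (section~\ref{sec:koszul}).

Several ingredients are borrowed. The filtration and its hull come from Grosshans \cite{Grosshans}
and Mathieu \cite{Mathieu}, and over rings from Franjou and van der Kallen \cite{FvdK}.
Passing from $M$ to $\gr M$ is also a step in \cite{fgfdim,SvdK,family}, and the deduction of the
theorem from the proposition is the one in \cite{family}.
The way we kill cohomology classes is a finite version of the `total integral' argument of Cline,
Parshall and Scott \cite{CPS} and Doi \cite{Doi}. Our use of the Koszul complex is familiar from
Castelnuovo--Mumford regularity.

The results quoted in the proof are stated in section~\ref{sec:recall}. They are background in
\cite{family} too, and no result of \cite{SvdK} or \cite{family} is used.
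Section~\ref{sec:consequences} records a by-product for arbitrary $A$.

\section{Recollections and conventions}\label{sec:recall}
Our general reference is \cite{Jantzen}. Let $T$ be a split maximal torus of $G$, let $B\supseteq T$ be
the Borel subgroup with the negative roots, and let $U$ be the unipotent radical of the opposite Borel
subgroup. These groups come from $\Z$ and we use the same letters for their $\Z$-forms.
A $G$-module over $\k$ is also a $G$-module over $\Z$, with the same Hochschild complex and hence the
same cohomology. \emph{Unadorned tensor products are over $\Z$.}

A \emph{lattice} is a $G$-module over $\Z$ that is free of finite rank. Its dual is denoted by~$\#$.
A weight $\lambda$ also stands for $\Z$ with $B$ acting through $\lambda$, and for dominant $\lambda$ we
put $\nabla(\lambda)=\ind_B^G\lambda$, taken over $\Z$. A lattice has a \emph{good filtration} if it has a
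finite filtration with layers of the form $\nabla(\lambda)$.

Cohomology commutes with direct limits. The coordinate ring $\Z[G]$ is a directed union of lattices, and
$L\otimes\Z[G]$ is acyclic for every $G$-module $L$ \cite[I.2.13, I.4.7]{Jantzen}.
Likewise $E\otimes\Z[B]$ is $B$-acyclic for every $B$-module $E$.

\begin{Fact}[Kempf vanishing]\label{kempf}
Let $\lambda$ be dominant. Then $\nabla(\lambda)$ is a lattice, the evaluation map
$\nabla(\lambda)\to\lambda$ is onto, and $R^i\ind_B^G\lambda=0$ for $i>0$.
For every $G$-module $L$ and every $i$,
\begin{equation}\label{BtoG}
\ind_B^G(L\otimes\lambda)=L\otimes\nabla(\lambda),\qquad
H^i(B,L\otimes\lambda)=H^i(G,L\otimes\nabla(\lambda)).\tag{$*$}
\end{equation}
\end{Fact}

See \cite[II.8.8]{Jantzen} and \cite[Propositions 17, 20]{FvdK}. Let us recall why \eqref{BtoG} needs no
flatness of $L$. The Hochschild complex of the $B$-module $\lambda\otimes\Z[G]$ computes
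$R^*\ind_B^G\lambda$. It is torsion free, and its cohomology is free and sits in degree zero.
By the change of variables in the proof of \cite[Proposition 17]{FvdK}, its tensor product with $L$
computes $R^*\ind_B^G(L\otimes\lambda)$. So the latter is $L\otimes\nabla(\lambda)$ in degree zero
and vanishes in other degrees, and \cite[I.4.5]{Jantzen} applies.

\begin{Fact}[Tensor products]\label{tensor}
For dominant $\lambda,\mu$ the lattice $\nabla(\lambda)\otimes\nabla(\mu)$ has a good filtration, and
multiplication maps it onto $\nabla(\lambda+\mu)$. In particular $C$ and $\bigoplus_{r\geq0}\St_r$ are
finitely generated commutative rings.
\end{Fact}

See \cite[II.4.21, Lemma B.9, II.14.20]{Jantzen}; surjectivity may be checked over fields.

\begin{Fact}[{Invariant theory \cite[Theorems 8, 9, 12, Lemma 25]{FvdK}}]\label{invariants}
Let $M$ be a noetherian $AG$-module. Then $A^G$ and $A^U$ are finitely generated $\k$-algebras,
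$M^G$ is noetherian over $A^G$, and $M^U$ is noetherian over $A^U$.
\end{Fact}

Here $G$ may be a torus. The assertions about $M$ follow from those about $A$, applied to the
square zero extension $A\oplus M$.

\begin{Definition}[{\cite[\S\S4, 5]{FvdK}}]\label{def:good}
The \emph{height} of a weight is $\hgt(\lambda)=\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$.
For a $G$-module $L$ let $L_{\leq i}$ be the largest submodule all of whose weights have height at
most~$i$. This is the \emph{Grosshans filtration}. It is exhaustive, $L_{\leq-1}=0$, and its associated
graded is written $\gr L$. Let $B$ act on $L^U$ through $T$. The weights of $L^U$ are dominant, and the
\emph{hull} is
$$\hull(L)=\ind_B^G L^U=\bigoplus_{\lambda\text{ dominant}}L^U_\lambda\otimes\nabla(\lambda),$$
where $G$ acts trivially on the weight spaces $L^U_\lambda$.
Sending $x\in L_{\leq i}$ to the sum of its weight components of height $i$ defines a $B$-map
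$\gr L\to L^U$. The corresponding $G$-map $\gr L\to\hull(L)$ is injective.
If it is bijective, $L$ has \emph{good Grosshans filtration}. We then simply say that $L$ is
\emph{good}.
\end{Definition}

The groups $G$ and $G'$ have the same $U$ and the same flag scheme, and $G$ is the product of $G'$ and
the diagonalizable center of $G$. So the filtration and the hull are unchanged by restriction to $G'$,
and a module is good for $G$ if and only if it is good for $G'$. Costandard modules restrict to
costandard modules. Thus Proposition~\ref{technical} is a statement about $G'$, and
\emph{we assume that $G$ is semisimple until we reach the proof of Theorem~\ref{main}.}

\begin{Fact}[{Cohomological criterion \cite[Proposition 28]{FvdK}}]\label{criterion}
For a $G$-module $L$ the following are equivalent: $L$ is good; $H^1(G,L\otimes C)=0$;
$H^i(G,L\otimes C)=0$ for all $i>0$.
\end{Fact}

So good modules are acyclic. (This remains true for reductive $G$, since $G/G'$ is a torus.)
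They are closed under extensions, direct sums, direct summands and directed unions.

\section{Tensoring with a lattice}
The next lemma is standard over a field; compare \cite[\S3]{CPSvdK}, \cite{FP} and
\cite[II.4.10]{Jantzen}. We give the proof because our modules need not be flat.

\begin{Lemma}\label{lattice}
Let $L$ be a good module and $V$ a lattice.
\begin{enumerate}
\item If $V$ has a good filtration, then $L\otimes V$ is good.
\item $L\otimes V\otimes\St_r$ is good for all $r\gg0$.
\item $H^i(G,L\otimes V)=0$ for all $i\gg0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Fact~\ref{tensor} each $V\otimes\nabla(\lambda)$ has a good filtration, which splits over $\Z$.
So $L\otimes V\otimes\nabla(\lambda)$ has a finite filtration with acyclic layers
$L\otimes\nabla(\mu)$. Apply Fact~\ref{criterion}.

(2) Ordering a basis of weight vectors by height, we filter the $B$-module $V$ with layers that are
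weights $\nu$. For $r\gg0$ all the $\nu+r\rho$ are dominant. Then
$V\otimes\St_r=\ind_B^G(V\otimes r\rho)$ has a good filtration by Fact~\ref{kempf}, and (1) applies.

(3) We claim that $H^i(B,E)=0$ if all weights of the $B$-module $E$ have height greater than $-i$.
For $i=0$ this holds because zero is not a weight of $E$. Let $i>0$ and put $D=\Z[B/T]$.
As $D$ is a direct summand of $\Z[B]$, the module $E\otimes D$ is acyclic. So $H^i(B,E)$ is a quotient
of $H^{i-1}(B,E\otimes(D/\Z))$. The weights of $D/\Z$ are nonempty sums of positive roots, so they have
positive height, and the claim follows by induction.

Choose $h\geq0$ such that all weights of $V$ have height at least $-h$. Dominant weights have
nonnegative height, so for $i>h$ we get from \eqref{BtoG} that
$$H^i(G,\gr L\otimes V)=\bigoplus_\lambda H^i(B,L^U_\lambda\otimes V\otimes\lambda)=0.$$
Passing to extensions and then to the union gives $H^i(G,L\otimes V)=0$ for $i>h$.
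\end{proof}

A module with trivial action is good by definition. So (1) shows that \emph{every hull is good}.
It also shows that $L\otimes C$ is good whenever $L$ is.

\section{Submodules of good modules}\label{sec:sub}
Here is the main step.

\begin{Proposition}\label{key}
Let $A$ be good, let $L$ be a good noetherian $AG$-module and let $M\subseteq L$ be an $AG$-submodule.
Then $M\otimes\St_r$ is good for all $r\gg0$.
\end{Proposition}

\begin{proof}
Put
$$P=\bigoplus_{r\geq0}C\otimes\St_r,\qquad S=A\otimes P,\qquad E=M\otimes P,$$
all graded by $r$. Then $S$ is a finitely generated $\k$-algebra and $E$ is a graded $SG$-module.
By Fact~\ref{criterion} we must show that the graded $S^G$-module $H^1(G,E)$ vanishes in all large
degrees.

The module $L\otimes P$ is good by Lemma~\ref{lattice}(1). So the connecting map
$$\bigl((L/M)\otimes P\bigr)^G\longrightarrow H^1(G,E)$$
is onto. As $(L/M)\otimes P$ is a noetherian $SG$-module, Fact~\ref{invariants} shows that $H^1(G,E)$
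is generated over $S^G$ by finitely many homogeneous classes $x_1,\dots,x_n$.
It is therefore enough to find $r_0$ such that $S_r^G$ kills every $x_j$ for all $r\geq r_0$.
Indeed, $H^1(G,E)$ then vanishes in degrees $\geq r_0+\max_j\deg x_j$.

Since $H^1(G,E\otimes\Z[G])=0$, there is a lattice $W\subseteq\Z[G]$ containing $1$ such that all the
$x_j$ are sent to zero in $H^1(G,E\otimes W)$ by the map
$$\iota:E\to E\otimes W,\qquad y\mapsto y\otimes1.$$
Evaluation at the identity of $G$ splits $\Z\subseteq W$ over $\Z$. So $V=(W/\Z)^\#$ is a lattice and
$$0\to S_r\otimes V\to S_r\otimes W^\#\to S_r\to0$$
is exact. Now $A\otimes C$ is good. By Lemma~\ref{lattice}(2) there is thus an $r_0$ such that
$S_r\otimes V=A\otimes C\otimes V\otimes\St_r$ is acyclic for $r\geq r_0$. For these $r$ the map
$$\Hom_G(W,S_r)=(S_r\otimes W^\#)^G\longrightarrow S_r^G,\qquad\phi\mapsto\phi(1),$$
is onto. Given $f\in S_r^G$, write $f=\phi(1)$. Then multiplication by $f$ on $E$ is the composite of
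$\iota$ with the $G$-map
$$E\otimes W\to E,\qquad y\otimes w\mapsto\phi(w)y.$$
Hence $fx_j=0$ for all $j$.
\end{proof}

\section{A Koszul complex}\label{sec:koszul}

\begin{Lemma}\label{koszul}
Let $L$ be a $G$-module such that $L\otimes\St_r$ is good for all $r\gg0$.
Then $H^i(G,L)=0$ for all $i\gg0$.
\end{Lemma}

\begin{proof}
Choose $c\geq1$ with $L\otimes\St_r$ good for $r\geq c$. Let $V=\St_c^\#$ and let $n$ be its rank.
The evaluation map $\St_c\to c\rho$ is a $B$-invariant vector $v\in V\otimes c\rho$. As that map is
onto, $v$ is part of a $\Z$-basis. So exterior multiplication by $v$ gives a complex of $B$-modules
$$0\to\Z\to V\otimes c\rho\to{\textstyle\bigwedge^2}V\otimes2c\rho\to\cdots\to
{\textstyle\bigwedge^n}V\otimes nc\rho\to0$$
that is split exact over $\Z$. Tensoring with $L$ we get a finite resolution of the $B$-module $L$ by the
modules $L\otimes\bigwedge^jV\otimes jc\rho$, $1\leq j\leq n$. By \eqref{BtoG},
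$$H^i\bigl(B,L\otimes{\textstyle\bigwedge^j}V\otimes jc\rho\bigr)=
H^i\bigl(G,(L\otimes\St_{jc})\otimes{\textstyle\bigwedge^j}V\bigr),$$
and this vanishes for $i\gg0$ by Lemma~\ref{lattice}(3). Hence so does $H^i(B,L)=H^i(G,L)$.
\end{proof}

\section{Proof of the main result}
The hull provides the embedding that Proposition~\ref{key} asks for. In the next lemma, which over a
field goes back to \cite{Grosshans}, the algebra $A$ need not be good.

\begin{Lemma}\label{hull}
Let $M$ be a noetherian $AG$-module. Then $\hull(A)$ is a finitely generated $\k$-algebra and
$\hull(M)$ is a noetherian $\hull(A)G$-module. Moreover $\gr A$ is a subalgebra of $\hull(A)$ and
$\gr M$ is a $(\gr A)G$-submodule of $\hull(M)$.
\end{Lemma}

\begin{proof}
Give $C$ a second action, of $T$, in which $T$ acts on the summand $\nabla(\lambda)$ through the
character $-\lambda$. Then $\hull(A)=(A^U\otimes C)^T$ and $\hull(M)=(M^U\otimes C)^T$.
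So the first sentence follows from Fact~\ref{invariants}, used first for $U$ and then for the torus.
If $a\in A_{\leq i}$ and $m\in M_{\leq j}$, then $am\in M_{\leq i+j}$, and its component of height
$i+j$ is the product of the component of height $i$ of $a$ and the component of height $j$ of $m$.
So the $B$-maps $\gr A\to A^U$ and $\gr M\to M^U$ respect products. By Frobenius reciprocity the
embeddings in the hulls do too.
\end{proof}

\subsection*{Proof of Proposition \ref{technical}}
As $A$ is good, $\gr A=\hull(A)$. This is a good finitely generated algebra, and over it $\gr M$ is a
submodule of the good noetherian module $\hull(M)$. By Proposition~\ref{key} the module
$\gr M\otimes\St_r$ is good for $r\gg0$. For such $r$ the exhaustive filtration of $M\otimes\St_r$ by the
$M_{\leq i}\otimes\St_r$ has good layers. So $M\otimes\St_r$ is good, which is (1).
Then $M\otimes C\otimes\St_r$ is good for $r\gg0$ as well, and (2) is Lemma~\ref{koszul} for
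$L=M\otimes C$.\qed

\subsection*{Proof of Theorem \ref{main}}
Now $G$ is reductive again. By Proposition~\ref{technical}(2) there is a $d\geq0$ such that
$H^i(G',M\otimes C)=0$ for all $i>d$. We construct a resolution of length $d$ by induction on $d$.
If $d=0$, then $M$ is good and we take $N_0=M$.

Let $d>0$. By Proposition~\ref{technical}(1) we may choose $r$ with $M\otimes\St_r$ good.
Let $-\mu$ be the lowest weight of $\St_r$. Then $\mu$ is dominant, and by \eqref{BtoG}
$$(\St_r\otimes\nabla(\mu))^G=(\St_r\otimes\mu)^B\neq0.$$
Dividing a nonzero invariant by a suitable integer, we get an invariant $u\in\St_r\otimes\nabla(\mu)$
that is part of a $\Z$-basis. Put
$$N_0=M\otimes\St_r\otimes\nabla(\mu),$$
with $A$ acting on the first factor. This is a noetherian $AG$-module, it is good by
Lemma~\ref{lattice}(1), and $m\mapsto m\otimes u$ is an injective $AG$-map $M\to N_0$.
For $i\geq d$ we have
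$$H^i(G',(N_0/M)\otimes C)\cong H^{i+1}(G',M\otimes C)=0.$$
So by induction $N_0/M$ has a resolution $N_1\to\cdots\to N_d$ by good noetherian $AG$-modules,
which we splice with $M\to N_0$.\qed

\section{A consequence for earlier work}\label{sec:consequences}
The following is part of \cite[Theorem 10.5]{family}. There it comes after finite generation of
cohomology over base rings containing a field, which relies on the Friedlander--Suslin theorem and on
\cite{TvdK}. Embedding $\gr M$ in its hull gives a direct proof.

\begin{Proposition}
Let $M$ be a noetherian $AG$-module, where $A$ need not be good. Then each $H^m(G,M)$ is a noetherian
$A^G$-module.
\end{Proposition}

\begin{proof}
Since $H^m(G,M)=H^m(G',M)^{G/G'}$, Fact~\ref{invariants} reduces us to semisimple $G$.
We use induction on $m$, for all $A$ and $M$ at once. The case $m=0$ is Fact~\ref{invariants}.

Let $m>0$. Every element of $\hull(A)$ has a power in $\gr A$ \cite[Theorem 29]{FvdK}. So by
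Lemma~\ref{hull} the algebra $\hull(A)$ is finite over $\gr A$, and $\gr A$ is finitely generated by the
Artin--Tate lemma. Thus $Q=\hull(M)/\gr M$ is a noetherian $(\gr A)G$-module.
As $\hull(M)$ is acyclic, $H^m(G,\gr M)$ is a quotient of $H^{m-1}(G,Q)$. By induction it is noetherian
over $(\gr A)^G$, which is $A^G$ placed in degree zero. So the $H^m(G,\gr_iM)$ are noetherian over
$A^G$, and there is an $i_0$ such that they vanish for $i>i_0$.
Then $H^m(G,M_{\leq i_0})$ is noetherian and maps onto $H^m(G,M)$.
\end{proof}

\end{document}
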